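\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\RHom}{\operatorname{RHom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\Mat}{\operatorname{Mat}\nolimits}
\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\gldim}{\operatorname{gl.dim}\nolimits}
\newcommand{\repdim}{\operatorname{repdim}\nolimits}
\newcommand{\Odim}{\operatorname{Odim}\nolimits}
\newcommand{\tr}{\operatorname{tr}\nolimits}
\newcommand{\sgn}{\operatorname{sgn}\nolimits}
\newcommand{\op}{\mathrm{op}}
\newcommand{\La}{\Lambda}
\newcommand{\Lae}{\Lambda^{\mathrm{e}}}
\newcommand{\Ren}{R^{\mathrm{e}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\m}{\mathfrak{m}}

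\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem*{examples}{Examples}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Representation dimension and Oppermann dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study Oppermann's lower bound for the representation dimension,
which comes from algebraic families of modules. Ringel asked whether
this bound is always attained. We show that it is not, and that
families fail to detect even the dimension of the module category
inside the derived category. The examples are Beilinson algebras of
quantum projective spaces. We also prove the conjecture of Herschend,
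Iyama and Oppermann on the representation dimension of
$n$-representation infinite algebras in the case when the
preprojective algebra is graded coherent.
\end{abstract}

\section{Introduction}\label{intro}

Auslander \cite{Auslander} attached to every Artin algebra its
representation dimension, and proved that this number is at most two
precisely when there are only finitely many indecomposable modules.
Over an algebraically closed field, every other algebra carries a
one-parameter family of indecomposable modules. This is part of the
second Brauer--Thrall conjecture, proved by Bautista \cite{Bautista}
and Bongartz \cite{Bongartz}. Thus representation dimension at least
three is always explained by a family.

Values greater than three were first found by Rouquier
\cite{Rouquier2}, and further examples followed in \cite{Krause} and
\cite{Bergh}. Oppermann \cite{Oppermann} then turned the connection
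with families into a general method: a $d$-parameter family of modules
which is nondegenerate on $\Ext^d$ forces the representation dimension
to be at least $d+2$. Ringel called the largest such $d$ the Oppermann
dimension, and asked in \cite[Section 6]{Ringel} whether one always has
$$\repdim \La = \Odim \La + 2.$$
As he pointed out, this would be a far-reaching extension of the
second Brauer--Thrall conjecture. Natural test cases are the
$n$-representation infinite algebras of Herschend, Iyama and
Oppermann. These authors conjectured that such an algebra has
representation dimension at least $n+2$, and proved this for $n=2$ and
for the tame ones (cf.\ \cite[Section 7]{HIO}).

In this paper we answer Ringel's question in the negative. We first
prove the conjecture just mentioned for all algebras whose
preprojective algebra is graded coherent, by an argument which uses no
families. We then show that, in positive characteristic, an
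$n$-parameter family over an algebra of global dimension $n$ must come
from a simple module over the preprojective algebra with a nonzero
trace invariant. For each $n \ge 2$, this produces algebras in every
characteristic with Oppermann dimension $n-1$ and representation
dimension at least $n+2$. Their weak resolution dimension and derived
dimension are both $n$, so the answer remains negative when the
representation dimension is replaced by its weak variants.

\section{Representation dimension}\label{secrepdim}

We fix an algebraically closed field $k$, and let $\La$ be a finite
dimensional $k$-algebra which is not semisimple, given by a quiver
with admissible relations. Modules are left modules, and paths are
composed like maps. We write $\mod \La$ for the finite dimensional
modules, $\Db(\La)$ for their bounded derived category, and $D$ for
the duality $\Hom_k(-,k)$. The \emph{representation dimension}
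$\repdim \La$ is the least global dimension of $\End_\La(M)$, where $M
\in \mod \La$ runs through the generator-cogenerators.

Let $G$ be an object of a triangulated category. As in
\cite{Rouquier1}, we let $\langle G \rangle_1$ consist of the summands
of finite sums of shifts of $G$, and $\langle G \rangle_{i+1}$ of the
summands of extensions of an object of $\langle G \rangle_i$ by one of
$\langle G \rangle_1$. Following \cite{Oppermann}, put
$$\dim \mod \La = \inf \{ d \mid \mod \La \subseteq \langle G
\rangle_{d+1} \text{ for some } G \in \Db(\La) \}.$$
The \emph{derived dimension} $\dim \Db(\La)$ is defined in the same
way, with $\Db(\La)$ in place of $\mod \La$. These invariants are
related as follows.

\begin{proposition}[\cite{Krause, Oppermann, Rouquier2}]\label{bounds}
We have $\dim \mod \La + 2 \le \repdim \La$ and $\dim \mod \La \le
\dim \Db(\La) \le \gldim \La$.
\end{proposition}

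The first inequality holds because, for a generator-cogenerator $M$
with $\gldim \End_\La(M) = g$, every module has a resolution of length
at most $g-2$ by modules in $\add M$. If we allow arbitrary $M$, and
ask only that every module be a summand of one having such a
resolution, then the least possible length is the \emph{weak
resolution dimension} of \cite{Iyama}. It lies between $\dim \mod \La$
and $\gldim \La$.

Our lower bounds come from the ghost lemma \cite[Lemma
4.11]{Rouquier1}: if $n$ composable maps are each annihilated by
$\Hom(G,-[j])$ for all $j$, and the source of the first one lies in
$\langle G \rangle_n$, then their composition is zero. We apply it to
maps which are annihilated only eventually. This device is used with
the shift functor in \cite[Lemma 2.1]{Bergh}; here the shift is
replaced by another autoequivalence.

\begin{lemma}\label{ghost}
Let $\sigma$ be an autoequivalence of a triangulated category, and let
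$$X_{i+1} \to Q_i \to X_i \xrightarrow{f_i} X_{i+1}[1] \qquad (0 \le i
< n)$$
be triangles such that the composition $X_0 \to X_n[n]$ of the
connecting maps is nonzero. Put $Q_n = X_n$, and denote by $C$ the
resulting sequence
$$0 \to Q_n \to \cdots \to Q_0 \to X_0 \to 0.$$
Let $G$ be an object, and suppose that for $c \gg 0$ every functor
$\Hom(G,-[j])$ takes $\sigma^c C$ to an exact sequence. Then $\sigma^c
X_0 \notin \langle G \rangle_n$ for $c \gg 0$.
\end{lemma}

\begin{proof}
After applying $\sigma^c$, we may assume that $\mathcal{H} =
\bigoplus_j \Hom(G,-[j])$ takes $C$ itself to an exact sequence. We
show by descending induction on $i$ that $\mathcal{H}(Q_{i+1}) \to
\mathcal{H}(X_{i+1})$ is surjective and $\mathcal{H}(X_{i+1}) \to
\mathcal{H}(Q_i)$ is injective. For $i=n-1$ this is exactness at
$Q_n$. If it holds for some $i$, then the long exact sequence of the
$i$th triangle shows that $\mathcal{H}(f_i)=0$, and that
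$\mathcal{H}(X_i)$ is the cokernel of $\mathcal{H}(Q_{i+1}) \to
\mathcal{H}(Q_i)$. When $i \ge 1$, exactness at $Q_i$ says that this
cokernel embeds in $\mathcal{H}(Q_{i-1})$. Hence $\mathcal{H}(f_i)=0$
for every $i$, and the ghost lemma applies.
\end{proof}

Suppose now that $\gldim \La \le n$, where $n \ge 1$. The
\emph{preprojective algebra} $\Pi = \bigoplus_{c \ge 0} \Pi_c$ is the
tensor algebra over $\La$ of the bimodule
$$E = \Ext^n_\La(D\La,\La) \cong \Ext^n_{\Lae}(\La,\Lae),$$
where $\Lae = \La \otimes_k \La^{\op}$. The autoequivalence $\sigma =
\RHom_\La(D\La,-)[n]$ of $\Db(\La)$ preserves the complexes with
cohomology in nonpositive degrees, and Serre duality reads
$$\Hom(X,Y[n]) \cong D\Hom(Y,\sigma^{-1}X).$$
The algebra $\La$ is \emph{$n$-representation infinite} if $T_c =
\sigma^c \La$ is a module for every $c \ge 0$. In that case
$\La^{\op}$ is also $n$-representation infinite, with preprojective
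algebra $\Pi^{\op}$. Moreover $T_c \cong \Pi_c$, and right
multiplication identifies $\Hom_\La(T_b,T_c)$ with $\Pi_{c-b}$, which
is zero for $c<b$. For these facts we refer to \cite[Sections 2 and
4]{HIO}. We shall use the following hypothesis, which also underlies
Minamoto's geometric description of $\Db(\La)$ in \cite{Minamoto}.

\begin{assumption}[\textbf{Coh}]
The algebra $\La$ is $n$-representation infinite, and $\Pi$ is graded
coherent on at least one side. That is, on that side the finitely
presented graded $\Pi$-modules are closed under kernels.
\end{assumption}

\begin{examples}
(i) An $n$-representation infinite algebra is called tame in
\cite{HIO} if $\Pi$ is a finite module over a commutative Noetherian
central subring. Then \textbf{Coh} holds.

(ii) Let $S$ be a connected graded Artin--Schelter regular algebra of
dimension $n+1$ and Gorenstein parameter $\ell$. Its \emph{Beilinson
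algebra} is the triangular matrix algebra $(S_{b-a})_{0 \le a,b <
\ell}$. By \cite[Theorem 4.12]{MinamotoMori}, this algebra is
$n$-representation infinite, and the category of graded modules over
its preprojective algebra is equivalent to that of graded $S$-modules.
Thus \textbf{Coh} holds whenever $S$ is graded coherent, and in
particular when $S$ is Noetherian.
\end{examples}

Under this assumption, no single object builds all the modules $T_c$
in $n$ layers.

\begin{theorem}\label{coherent}
If \textup{\textbf{Coh}} holds, then
$$\dim \mod \La = \dim \Db(\La) = n \quad \text{and} \quad \repdim \La
\ge n+2.$$
\end{theorem}

\begin{proof}
By Proposition \ref{bounds}, it suffices to show that $\dim \mod \La
\ge n$. The duality $D$ preserves this dimension, so we may assume
that $\Pi$ is graded coherent on the right.

Serre duality gives $\Ext^n_\La(T_1,\La) \cong D\Hom_\La(\La,\La) \neq
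0$. Hence $T_1$ has projective dimension $n$, and a minimal projective
resolution
$$C \colon \quad 0 \to Q_n \to \cdots \to Q_0 \to T_1 \to 0$$
represents a nonzero element of $\Ext^n_\La(T_1,Q_n)$. With $X_0 =
T_1$, and $X_i$ its $i$th syzygy, we obtain triangles as in Lemma
\ref{ghost}. For $m \ge 0$, all the objects $\sigma^m X_i$ are
modules. Indeed, this holds for $i=0$. If it holds for $i$, then
$\sigma^m X_{i+1}$ has no cohomology in negative degrees, being the
fibre of a map of modules, and it has none in positive degrees since
$X_{i+1}$ is a module. Consequently $\sigma^m C$ is an exact sequence
of modules.

The terms of $\sigma^c C$ lie in $\mathcal{P} = \add \{ T_b \mid b \ge
0 \}$. Call a $k$-linear covariant functor on $\mathcal{P}$
\emph{coherent} if it is the cokernel of a map between representable
functors. The assignment $\mathcal{F} \mapsto \bigoplus_b
\mathcal{F}(T_b)$ identifies these functors with the finitely
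presented graded right $\Pi$-modules living in nonnegative degrees. By
assumption, they are therefore closed under kernels and cokernels.

We claim that if $\mathcal{F}$ is coherent, then $\mathcal{F}(\sigma^c
C)$ is exact for $c \gg 0$. For $c \ge b$ we have $\Hom(T_b,\sigma^c
C) \cong \sigma^{c-b}C$, so the claim holds for representable
functors. In general, choose an exact sequence
$$0 \to \mathcal{F}' \to \Hom(Y,-) \to \mathcal{F} \to 0$$
with $Y \in \mathcal{P}$, in which $\mathcal{F}'$ is again coherent.
For $c \gg 0$, the $i$th homology of $\mathcal{F}(\sigma^c C)$ is
isomorphic to the $(i-1)$st homology of $\mathcal{F}'(\sigma^c C)$.
These complexes have only $n+2$ terms, so repeating the step $n+2$
times proves the claim.

Finally let $G \in \Db(\La)$, and represent it by a bounded complex of
finitely generated projective modules. On $\mathcal{P}$, the functors
$\Hom(G,-[j])$ are the cohomologies of a bounded complex of
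representable functors. Hence they are coherent, and almost all of
them vanish. The claim and Lemma \ref{ghost} now show that the module
$T_{c+1}$ is not in $\langle G \rangle_n$ for $c \gg 0$.
\end{proof}

\section{Oppermann dimension}\label{secodim}

We next recall the families used in \cite{Oppermann} and \cite[Section
6]{Ringel}. Let $R$ be a polynomial ring in $d$ variables over $k$. A
\emph{lattice} is a $\La \otimes_k R$-module $L$ which is finitely
generated and projective over $R$. The functor $L \otimes_R -$ is
exact, and so it induces maps
$$\Ext^d_R(N,N') \to \Ext^d_\La(L \otimes_R N, L \otimes_R N').$$
Consider the maximal ideals $\m$ of $R$ for which this map is nonzero
for some finite length modules $N$ and $N'$ supported at $\m$. If they
form a Zariski dense set, then $L$ is called \emph{$d$-dimensional}.
The \emph{Oppermann dimension} $\Odim \La$ is the supremum of the $d$
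for which a $d$-dimensional lattice exists. Our results are the same
if only $N = N' = R/\m$ is allowed. Oppermann's theorem states that
$$\Odim \La \le \dim \mod \La \le \repdim \La - 2.$$
We shall show that already the first inequality can be strict.

From now on, suppose that $\gldim \La \le n$, so that $\Odim \La \le
n$. Then $\La$ has a resolution of length $n$ by finitely generated
projective bimodules (cf.\ \cite{Happel}). For every bimodule $M$, the
top Hochschild cohomology is therefore given by a natural isomorphism
\begin{equation}\label{top}
\HH^n(\La,M) \cong M \otimes_{\Lae} E.
\end{equation}

Let $K = k(s_1, \dots, s_n)$ be a rational function field, and let $X$
be a $\La \otimes_k K$-module of finite dimension over $K$. Choose a
$K$-basis of $X$. Differentiating the matrix of an element of $\La$
with respect to $s_i$ defines a derivation $\delta_i \colon \La \to
\End_K(X)$. A change of basis alters $\delta_i$ by an inner
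derivation, so the cup product
$$\theta_X = [\delta_1 \cup \cdots \cup \delta_n] \in
\HH^n(\La,\End_K(X))$$
depends only on $X$. An extension of the module structure on $X$ to
$\Pi \otimes_k K$ is the same thing as a bimodule map $f \colon E \to
\End_K(X)$. Given such an extension, we let $\omega(X) \in K$ be the
image of $\theta_X$ under \eqref{top} and the linear form
\begin{equation}\label{form}
\End_K(X) \otimes_{\Lae} E \to K, \qquad u \otimes y \mapsto \tr(u
f(y)).
\end{equation}
This is a trace of a product of Kodaira--Spencer classes, in the
spirit of the semiregularity maps of \cite{BuchweitzFlenner}.

\begin{lemma}\label{trace}
If $\theta_X \neq 0$, then there is a simple $\Pi \otimes_k K$-module
$Y$, finite dimensional over $K$, with $\omega(Y) \neq 0$.
\end{lemma}

\begin{proof}
The trace form makes the bimodule $\End_K(X)$ isomorphic to its
$K$-dual. By adjunction, every $K$-linear form on $\End_K(X)
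\otimes_{\Lae} E$ is thus of the shape \eqref{form} for some bimodule
map $f$. Hence $X$ can be made into a $\Pi \otimes_k K$-module with
$\omega(X) \neq 0$.

It remains to see that $\omega$ is additive on exact sequences $0 \to
X' \to X \to X'' \to 0$ of such modules. Choose a basis of $X$
extending one of $X'$, and let $B \subseteq \End_K(X)$ be the
subalgebra of block triangular matrices preserving $X'$. The maps
$\delta_i$ and $f$ all take values in $B$. Thus $\theta_X$ comes from
a class in $\HH^n(\La,B) \cong B \otimes_{\Lae} E$, and the
projections onto the two diagonal blocks take this class to
$\theta_{X'}$ and $\theta_{X''}$. For $u \in B$, the trace of $u f(y)$
is the sum of the traces of the products of the corresponding diagonal
blocks. Therefore $\omega(X) = \omega(X') + \omega(X'')$, and some
composition factor of $X$ has the required property.
\end{proof}

In order to apply this lemma, we restate Oppermann's condition in
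terms of a single map. Let $R = k[t_1, \dots, t_n]$, put $\Ren = R
\otimes_k R$, and let $J$ be the kernel of the multiplication $\Ren
\to R$. For an $\Ren$-module $U$, the Koszul resolution of $R$ gives
an isomorphism
\begin{equation}\label{koszul}
\HH^n(R,U) \cong U/JU, \qquad [\gamma] \mapsto \sum_{\pi} \sgn(\pi)
\gamma(t_{\pi(1)}, \dots, t_{\pi(n)}).
\end{equation}
A lattice $L$ is free over $R$ by the Quillen--Suslin theorem, so it
is given by an algebra homomorphism $\rho \colon \La \to \Mat_r(R)$. A
Hochschild cochain $\gamma$ of $R$ with values in $U$ yields a cochain
$\gamma^L$ of $\La$ with values in $\Mat_r(U)$, namely
$$\gamma^L(a_1, \dots, a_l)_{ij} = \sum_{i_1, \dots, i_{l-1}}
\gamma \bigl( \rho(a_1)_{i i_1}, \rho(a_2)_{i_1 i_2}, \dots,
\rho(a_l)_{i_{l-1} j} \bigr).$$
This construction commutes with differentials and cup products, and
defines maps
$$\phi_U \colon \HH^n(R,U) \to \HH^n(\La,\Mat_r(U)),$$
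natural in $U$. By \eqref{top} and \eqref{koszul}, both sides are
right exact in $U$ and commute with direct sums. Hence $\phi_U =
\iota_L \otimes_{\Ren} U$, where
$$\iota_L \colon R \to H_L = \HH^n(\La,\Mat_r(\Ren))$$
is the map $\phi_{\Ren}$. Note that $\iota_L$ is $\Ren$-linear, and
that $H_L$ is a finitely generated $\Ren$-module.

\begin{lemma}\label{injective}
If $L$ is $n$-dimensional, then $\iota_L$ is injective.
\end{lemma}

\begin{proof}
For $U = \Hom_k(N,N')$, the construction $\gamma \mapsto \gamma^L$
gives a morphism
$$\Ext^*_R(N,N') \to \Ext^*_\La(L \otimes_R N, L \otimes_R N')$$
of $\delta$-functors in $N'$, which in degree zero is induced by $L
\otimes_R -$. By universality, it is induced by $L \otimes_R -$ in
every degree. Suppose that $0 \neq g \in \ker \iota_L$. Then $g
\otimes 1$ annihilates every $\phi_U$. If $N$ and $N'$ are supported
at a maximal ideal not containing $g$, then $g \otimes 1$ is
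invertible on $U$, and so $\phi_U = 0$. Thus $L$ is not
$n$-dimensional.
\end{proof}

The element $\iota_L(1)$ might be visible only on a thickening of the
diagonal. In positive characteristic, the thickening can be absorbed
into an inseparable field extension, and this gives the following
criterion.

\begin{theorem}\label{criterion}
Suppose that $k$ has characteristic $p>0$ and that $\gldim \La \le n$.
If $\iota_L$ is injective for some lattice $L$ over $k[t_1, \dots,
t_n]$, in particular if $\Odim \La = n$, then there is a simple $\Pi
\otimes_k K$-module $Y$, finite dimensional over $K$, with $\omega(Y)
\neq 0$.
\end{theorem}

\begin{proof}
The annihilator of $\iota_L(1)$ is the prime ideal $J$, so this
element is nonzero in the localization $(H_L)_J$. For a power $m$ of
$p$, let $J^{[m]} \subseteq J^m$ be the ideal generated by the
elements $t_i^m \otimes 1 - 1 \otimes t_i^m$. By Krull's intersection
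theorem, we can choose $m$ such that $\iota_L(1) \notin
J^{[m]}(H_L)_J$. In other words, for
$$U = (\Ren)_J / J^{[m]} (\Ren)_J,$$
the map $\phi_U$ is nonzero on the class corresponding to $1 \in U/JU$
under \eqref{koszul}.

Put $F = k(t_1, \dots, t_n)$, and identify $K$ with a subfield of $F$
by setting $s_i = t_i^m$. Then $U = F \otimes_K F$. The monomials
$t^\beta$ with $0 \le \beta_i < m$ form a $K$-basis of $F$. Let
$\lambda \colon F \to K$ extract the coefficient of $(t_1 \cdots
t_n)^{m-1}$. As $F$ is a field and $\lambda \neq 0$, the map
$$F \otimes_K F \to \End_K(F), \qquad a \otimes b \mapsto \bigl( z
\mapsto a \lambda(bz) \bigr)$$
is an isomorphism of bimodules, and we use it to identify $U$ with
$\End_K(F)$.

Let $\epsilon_i \colon R \to \End_K(F)$ be the derivation which
differentiates the matrix of an element, in the monomial basis, with
respect to $s_i$. The nonzero entries of the matrix of $t_j$ are $1$
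and $s_j$. Hence $\epsilon_i(t_j) = 0$ for $i \neq j$. Moreover
$\epsilon_i(t_i)$ sends $t^\beta$ to $t^\beta / t_i^{m-1}$ if $\beta_i
= m-1$, and to zero otherwise. The image of $\gamma = \epsilon_1 \cup
\cdots \cup \epsilon_n$ under \eqref{koszul} is therefore represented
by
$$\epsilon_1(t_1) \cdots \epsilon_n(t_n) = \bigl( z \mapsto \lambda(z)
\bigr),$$
which is the element $1 \otimes 1$ of $U$. It follows that
$\phi_U([\gamma]) \neq 0$.

Now regard $X = L \otimes_R F = F^r$ as a $\La \otimes_k K$-module,
with the monomial basis in each coordinate. Then $\Mat_r(U) =
\End_K(X)$ and $\epsilon_i^L = \delta_i$. Hence $\theta_X =
\phi_U([\gamma])$ is nonzero, and Lemma \ref{trace} completes the
proof.
\end{proof}

We now turn to the algebras which answer Ringel's question. Let $n \ge
2$ and $0 \neq q \in k$. Denote by $S$ the algebra generated by $x_0,
\dots, x_n$, subject to the relations
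$$x_0x_1 = q x_1x_0, \qquad x_ix_j = x_jx_i \quad \text{for all other
pairs } i<j.$$
It is Noetherian and Artin--Schelter regular, and its dimension and
Gorenstein parameter are both $n+1$. Its Beilinson algebra $\La_q$ has
vertices $0, \dots, n$, arrows $x_0, \dots, x_n$ from each vertex
$a<n$ to the next, and the same relations on the paths of length two.
By the second example in Section \ref{secrepdim}, it satisfies
\textbf{Coh}.

We need the Koszul resolution of $\La_q$. For a subset $I \subseteq \{
0, \dots, n \}$ with $l$ elements, and $0 \le a \le n-l$, put
$$w_{I,a} = \sum \pm q^{\varepsilon} x_{i_1} \otimes \cdots \otimes
x_{i_l}.$$
The sum runs over the orderings of $I$ with their signs, and the
arrows form a path from $a$ to $a+l$. The exponent $\varepsilon$ is
$1$ if $x_1$ occurs to the left of $x_0$, and $0$ otherwise. These
elements generate a subcomplex $P$ of the normalized bar resolution
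relative to the vertex idempotents, with differential
\begin{equation}\label{differential}
w_{I,a} \mapsto \sum_{i \in I} \left( \alpha_{I,i} \, x_i \otimes w_{I
\setminus i,a} \otimes 1 + \beta_{I,i} \, 1 \otimes w_{I \setminus
i,a+1} \otimes x_i \right).
\end{equation}
Here $\alpha_{I,i}$ and $\beta_{I,i}$ are, up to sign, powers of $q$,
and $\alpha_{I,n} = -\beta_{I,n} = \pm 1$. Between vertices $a \le b$,
the complex $P$ is the degree $b-a$ part of the Koszul bimodule
resolution of $S$ (cf.\ \cite{Wambst}). Hence it is a projective
bimodule resolution of $\La_q$, of length $n$.

The top term of $P$ has generators $w_i = w_{I,0}$, where $I$ is the
complement of $i$ and $0 \le i \le n$. Dualizing \eqref{differential},
we see that $E$ is generated by the dual elements $y_0, \dots, y_n$,
which go from the vertex $n$ to the vertex $0$. For each pair $i \neq
j$, the two generators of $P_{n-1}$ indexed by the complement of
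$\{i,j\}$ give relations
\begin{equation}\label{relations}
y_ix_j = c_{ij} \, y_jx_i, \qquad x_iy_j = c'_{ij} \, x_jy_i
\end{equation}
with nonzero scalars $c_{ij}$ and $c'_{ij}$. The isomorphism
\eqref{top} takes the class of a cocycle $\gamma$ to $\sum_j
\gamma(w_j) \otimes y_j$.

\begin{lemma}\label{simple}
Let $\Pi$ be the preprojective algebra of $\La_q$, where $q$ is not a
root of unity. Then $\omega(Y)=0$ for every simple $\Pi \otimes_k
K$-module $Y$ of finite dimension over $K$.
\end{lemma}

\begin{proof}
Write $Y = Y_0 \oplus \cdots \oplus Y_n$ according to the vertices.
Let $z_i$ be the operator on $Y$ given by $x_i \colon Y_a \to Y_{a+1}$
for $a<n$, and by $y_i \colon Y_n \to Y_0$. By \eqref{relations} and
the relations of $\La_q$, the operators $z_iz_j$ and $z_jz_i$ agree on
each $Y_a$ up to a nonzero scalar. Hence the kernel of $z_i$ is a
submodule, and $z_i$ is either zero or bijective.

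Suppose that $z_0$, $z_1$ and $z_2$ are all bijective. Then the spaces
$Y_a$ have a common dimension $d>0$. Fix bases, and for $i \le 2$ let
$A_i$ and $B_i$ be the determinants of $x_i \colon Y_0 \to Y_1$ and
$x_i \colon Y_1 \to Y_2$, respectively. The relations of $\La_q$ give
$$B_0A_1 = q^d B_1A_0, \qquad B_0A_2 = B_2A_0, \qquad B_1A_2 =
B_2A_1.$$
The last two equations show that $B_0/A_0 = B_1/A_1$, and then the
first shows that $q^d=1$. This is a contradiction, so $z_i=0$ for some
$i$.

Compute $\theta_Y$ in a basis chosen vertex by vertex. The derivations
$\delta_1, \dots, \delta_n$ then vanish on the vertex idempotents, and
also on all the arrows named $x_i$. For $j \neq i$, every term of
$w_j$ contains such an arrow, so $\delta_1 \cup \cdots \cup \delta_n$
vanishes on $w_j$. Thus $\theta_Y = u \otimes y_i$ for some $u \in
\End_K(Y)$. Since $y_i$ acts as zero on $Y$, we get $\omega(Y)=0$.
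\end{proof}

The lattices which do exist over $\La_q$ come from an affine chart.
The element $x_n$ is central in $S$, and $S' = S/(x_n-1)$ is the
quantum polynomial ring in $x_0, \dots, x_{n-1}$. For an $S'$-module
$Y$, let $\Phi Y$ be the $\La_q$-module having $Y$ at every vertex,
with each arrow acting as the element of $S'$ of the same name.

\begin{lemma}\label{chart}
The exact functor $\Phi$ induces isomorphisms on all $\Ext$ groups.
\end{lemma}

\begin{proof}
Use $P$ to compute $\Ext^*_{\La_q}(\Phi Y, \Phi Y')$. A cochain
$\gamma$ has components $\gamma_{I,a} \in \Hom_k(Y,Y')$. The cochains
supported on the sets $I$ containing $n$ form a subcomplex. By
\eqref{differential}, the part of the differential going from the
other components into this subcomplex is
$$(\gamma_{I,a})_{0 \le a \le n-|I|} \mapsto \pm (\gamma_{I,a} -
\gamma_{I,a+1})_{0 \le a < n-|I|} \qquad (n \notin I).$$
This map is surjective, so the inclusion of its kernel into the whole
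complex is a quasi-isomorphism. The kernel consists of the cochains
which vanish when $n \in I$ and do not depend on $a$. It is the Koszul
complex computing $\Ext^*_{S'}(Y,Y')$. The resulting isomorphism is
one of $\delta$-functors in $Y'$, and is induced by $\Phi$ in degree
zero. Hence it is induced by $\Phi$ in every degree.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n \ge 2$. For every nonzero $q \in k$ we have
$$\dim \mod \La_q = \dim \Db(\La_q) = n \quad \text{and} \quad \repdim
\La_q \ge n+2,$$
whereas
$$\Odim \La_q = \begin{cases} n & \text{if $q$ is a root of unity,} \\
n-1 & \text{if $q$ is transcendental over the prime field.}
\end{cases}$$
\end{theorem}

\begin{proof}
The first line is Theorem \ref{coherent}, and $\Odim \La_q \le n$
since $\gldim \La_q \le n$.

The polynomial ring $R' = k[x_1, \dots, x_{n-1}]$ is both a subalgebra
of $S'$ and the quotient $S'/(x_0)$, and the composition $R' \to S'
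\to R'$ is the identity. Hence inflation from $R'$ to $S'$ is
injective on $\Ext$ groups. By Lemma \ref{chart}, the lattice $\Phi
R'$ is $(n-1)$-dimensional. Thus $\Odim \La_q \ge n-1$ for every $q$.

Suppose that $q$ has finite order $m$, which is then invertible in
$k$. Choose $m \times m$ matrices $u$ and $v$ over $k$ with $uv=qvu$
and $u^m=v^m=1$. Let $R = k[t_0, \dots, t_{n-1}]$, and make $V=R^m$
into an $S' \otimes_k R$-module by letting $x_0$ act as $t_0u$, $x_1$
as $t_1v$, and the remaining $x_i$ as $t_i$. Consider the polynomial
subalgebra $Z = k[x_0^m, x_1^m, x_2, \dots, x_{n-1}]$ of $S'$. As a
$Z$-module, $V \otimes_R N$ is the sum of $m$ copies of the
restriction of $N$ along the map $Z \to R$ given by $x_i \mapsto t_i$.
This map is \'etale where $t_0t_1 \neq 0$. At such a maximal ideal
$\m$ it gives an isomorphism of completions, and so restriction is
injective on $\Ext^n_R(R/\m,R/\m)$. The same is then true of the
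functor $V \otimes_R -$ with values in $S'$-modules. By Lemma
\ref{chart}, the lattice $\Phi V$ is $n$-dimensional.

Finally, let $q$ be transcendental over the prime field, and suppose
that $L$ is an $n$-dimensional lattice. Then $\iota_L$ is injective by
Lemma \ref{injective}. If $k$ has positive characteristic, then
Theorem \ref{criterion} and Lemma \ref{simple} contradict each other.
If $k$ has characteristic zero, we reduce to this case as follows.

Choose a finitely generated subring $A$ of $k$ containing $q$,
$q^{-1}$, and all the coefficients in the matrices defining $L$. The
algebra $\La_q$ is defined and free over $A$, and the Koszul
resolutions of $\La_q$ and of $A[t] = A[t_1, \dots, t_n]$ are exact
over $A$. The construction of $\iota_L$ can therefore be carried out
over $A$. It gives a map
$$\iota_A \colon A[t] \to H_A$$
of finitely generated $A[t] \otimes_A A[t]$-modules. The top
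cohomology groups involved are cokernels, so they commute with base
change. Thus, for any homomorphism from $A$ to an algebraically closed
field $\kappa$, the map $\iota_A \otimes_A \kappa$ is the one attached
to the specialized lattice. Taking $\kappa=k$ shows that $\iota_A$ is
injective, since $A[t] \subseteq k[t]$. By generic freeness, we may
invert a nonzero element of $A$ so that the cokernel of $\iota_A$
becomes a free $A$-module. Then $\iota_A \otimes_A \kappa$ is
injective for every $\kappa$.

The subring $\mathbb{Z}[q]$ of $A$ is a polynomial ring. By generic
freeness again, there is a nonzero $g \in \mathbb{Z}[q]$ such that
$A[g^{-1}]$ is a nonzero free $\mathbb{Z}[q][g^{-1}]$-module. If $p$
is a prime not dividing $g$, then the ring $A \otimes_{\mathbb{Z}[q]}
\mathbb{F}_p(q)$ is nonzero. Let $\kappa$ be an algebraic closure of
one of its residue fields. Then $\kappa$ has characteristic $p$, the
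image of $q$ in $\kappa$ is not a root of unity, and $\iota_A
\otimes_A \kappa$ is injective. This again contradicts Theorem
\ref{criterion} and Lemma \ref{simple}. Hence $\Odim \La_q = n-1$.
\end{proof}

In positive characteristic the theorem covers every value of $q$. In
characteristic zero, one case is not settled by the proof.

\begin{question}
Is $\Odim \La_q = n-1$ when $q$ is an algebraic number which is not a
root of unity?
\end{question}

The first of the following consequences is the answer to Ringel's
question.

\begin{corollary}\label{ringel}
Suppose that $k$ is not algebraic over its prime field. For every $n
\ge 2$, there is a $k$-algebra $\La$ of global dimension $n$ with
$\Odim \La = n-1$, whose weak resolution dimension and derived
dimension both equal $n$. In particular,
$$\Odim \La + 2 < \dim \mod \La + 2 \le \repdim \La.$$
\end{corollary}

\begin{proof}
Take $\La_q$ with $q$ transcendental. Its weak resolution dimension
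lies between $\dim \mod \La_q = n$ and $\gldim \La_q = n$.
\end{proof}

\begin{corollary}\label{jump}
Over such a field, the Oppermann dimension is not a constructible
function in flat families of algebras. It is neither upper nor lower
semicontinuous, even in a family with constant derived dimension.
\end{corollary}

\begin{proof}
The algebras $\La_q$ form a flat family over $k \setminus \{0\}$. The
roots of unity and the transcendental elements are both Zariski dense
in this curve.
\end{proof}

\begin{remark}
Theorem \ref{coherent} proves the conjecture of \cite[Conjecture
7.2]{HIO} only under \textbf{Coh}, and we do not know how to remove
this hypothesis. Theorem \ref{main} shows that the conjecture cannot
be proved in general by constructing $n$-dimensional lattices, not
even when the preprojective algebra is Noetherian.
\end{remark}

We close by writing out the smallest counterexample above, and a
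further class of algebras to which Theorem \ref{coherent} applies.

\begin{examples}
(i) Let $k = \mathbb{C}$ and let $q$ be a transcendental number.
Consider the quiver with vertices $0,1,2$, arrows $a_0,a_1,a_2$ from
$0$ to $1$, and arrows $b_0,b_1,b_2$ from $1$ to $2$, bound by the
relations
$$b_0a_1 = q\, b_1a_0, \qquad b_0a_2 = b_2a_0, \qquad b_1a_2 =
b_2a_1.$$
The resulting algebra has dimension $15$ and global dimension two. Its
Oppermann dimension is one, the same as that of the Kronecker algebra.
Nevertheless, there is no complex $G$ such that $\langle G \rangle_2$
contains all the modules, and the representation dimension is at least
four.

(ii) The Sklyanin algebra of dimension $n+1$ attached to an elliptic
curve and a translation is Noetherian and Artin--Schelter regular
(cf.\ \cite{TateVdB}). Its Beilinson algebra therefore has derived
dimension $n$ and representation dimension at least $n+2$. No
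assumption on the order of the translation is needed.
\end{examples}

\end{document}
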